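\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Essential normality on weakly pseudoconvex domains]{Polynomial ideals and essential normality: the weakly pseudoconvex case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^d$ be a smoothly bounded pseudoconvex domain whose Bergman module $A^2(\Omega)$ is essentially normal. We ask whether every submodule generated by a polynomial ideal is then essentially normal, as is now known for the ball. We prove that the answer is yes for $d=2$ and no for every $d\geq3$, even for the ideal $\langle z_1\rangle$ and a complete circular domain. More precisely, a nonzero ideal generates an essentially normal submodule on all smoothly bounded pseudoconvex domains with Catlin's property (P) if and only if its zero set has dimension at most one.
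\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Bergman modules}

Let $\Omega\subset\C^d$ be a bounded domain, and let $A^2(\Omega)$ be the space of holomorphic functions in $L^2(\Omega)$. It is a module over $\C[z]=\C[z_1,\ldots,z_d]$, and we write $S_j$ for multiplication by $z_j$. A \emph{submodule} is a closed subspace invariant under all the $S_j$. An ideal $I=\langle f_1,\ldots,f_k\rangle$ of $\C[z]$ generates the submodule
\[
[I]=\ol{f_1A^2(\Omega)+\cdots+f_kA^2(\Omega)} .
\]
The zero set of $I$ in $\C^d$ is denoted by $Z(I)$.

The domain is \emph{complete circular} if $\zeta\Omega\subset\Omega$ whenever $|\zeta|\leq1$. In that case the polynomials are dense in $A^2(\Omega)$, homogeneous polynomials of different degrees are orthogonal, and $[I]$ is the closure of $I$.

\subsection{Essential normality}\label{sec:EN}

A submodule or a quotient module of $A^2(\Omega)$ is \emph{essentially normal} if the operators $T_j$ induced on it by the $S_j$ have compact commutators $[T_i^*,T_j]$. We collect some standard facts about this notion.

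For a submodule $M$ let $P_M$ be the orthogonal projection of $L^2(\Omega)$ onto $M$, and put $P=P_{A^2(\Omega)}$. The Hankel operator with symbol $b$ is $H_bf=(1-P)(bf)$, for $f\in A^2(\Omega)$. Since $[S_i^*,S_j]=H_{\bar z_j}^*H_{\bar z_i}$, the Bergman module is essentially normal exactly when all the $H_{\bar z_j}$ are compact.

Assume that this is so. For $T_j=S_j|_M$ we have
\[
[T_j^*,T_j]=P_M[S_j^*,S_j]\big|_M+P_MS_j(P-P_M)S_j^*\big|_M ,
\]
and there is a similar identity on the quotient. These identities and the Stone--Weierstrass theorem show that the following are equivalent (compare \cite[Proposition 4.2]{Arv07}):
\begin{enumerate}
\item[(a)] $M$ is essentially normal;
\item[(b)] $A^2(\Omega)/M$ is essentially normal;
\item[(c)] $[P_M,S_j]$ is compact on $A^2(\Omega)$ for every $j$;
\item[(d)] on $L^2(\Omega)$, the projection $P_M$ commutes modulo compact operators with multiplication by every $b\in C(\ol\Omega)$.
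\end{enumerate}

Condition (d) for $M=A^2(\Omega)$ shows that $b\mapsto Pb|_{A^2(\Omega)}$ induces a $*$-homomorphism of $C(\ol\Omega)$ into the Calkin algebra. By Montel's theorem it annihilates the functions that vanish on $\partial\Omega$. Thus $\sum_j(S_j-\lambda_j)^*(S_j-\lambda_j)$ is Fredholm for $\lambda\notin\partial\Omega$, and the Koszul complex of $S-\lambda$ has finite dimensional homology \cite{Cur81}. This homology is $\Tor_*^{\C[z]}(A^2(\Omega),\C_\lambda)$, where $\C_\lambda$ is the one dimensional module at $\lambda$. Induction on $\dim F$ gives
\begin{equation}\label{eq:tor}
\dim\Tor_k^{\C[z]}(A^2(\Omega),F)<\infty\qquad(k\geq0)
\end{equation}
for every finite dimensional $\C[z]$-module $F$ whose support misses $\partial\Omega$.

\subsection{Property (P)}

Throughout, \emph{smooth} means $C^\infty$. A smoothly bounded pseudoconvex domain has \emph{property (P)} if for every $\kappa>0$ there is a smooth real function $\lambda$ near $\partial\Omega$ such that
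\[
|\lambda|\leq1\quad\text{and}\quad\ddb\lambda\geq\kappa\,\ddb|z|^2\qquad\text{on }\partial\Omega .
\]
Catlin \cite{Cat84} proved that property (P) implies compactness of the $\db$-Neumann operator on $(0,1)$-forms. This in turn makes the $H_{\bar z_j}$ compact; see \cite[Chapter 4]{Str10}. So the Bergman module of such a domain is essentially normal. By the sub-mean value inequality, its boundary contains no nonconstant analytic disc.

\subsection{The question and its answer}

The Arveson--Douglas conjecture \cite{Arv05,Dou06} asserts that submodules generated by polynomials on the unit ball are essentially normal, with Schatten class estimates. Its homogeneous form was recently proved by Bruce and Dor-On \cite{BD26} and by Ding, Fang and Tang \cite{DFT26a}. The latter authors then treated all polynomial submodules, including those of the Bergman module of the ball \cite{DFT26b}.

Both Arveson and Douglas asked how much of this depends on the ball. Arveson \cite{Arv07} posed the problem of deciding when a quotient of a general essentially normal graded completion of $\C[z]$ inherits essential normality. Douglas made a conjecture of the same kind for quasi-free modules \cite[Conjecture 8]{Dou06}, and warned that some regularity of the ambient module would probably be needed. Bergman modules of smooth pseudoconvex domains are the natural test of what regularity can achieve, and they lead to the following question.

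\medskip
\noindent\textbf{Question.} \emph{Let $\Omega\subset\C^d$ be a smoothly bounded pseudoconvex domain such that $A^2(\Omega)$ is essentially normal. Is $[I]$ essentially normal for every ideal $I$?}
\medskip

The earlier results known to us are all affirmative. Douglas, Guo and Wang \cite{DGW17} treated principal submodules on strongly pseudoconvex domains. Jabbari and Tang \cite{JT20} and Jabbari \cite{Jab21} treated monomial ideals on complex ellipsoids and their intersections. Homogeneous and quasi homogeneous ideals in two variables, or with one dimensional zero set, were treated for classes of weighted shifts in \cite{GW08,DS11}.

We answer the question in every dimension. For $d=2$ the answer is yes (Corollary \ref{cor:two}). This follows from Theorem \ref{thm:curves}, which applies in any $\C^d$ to ideals with $\dim Z(I)\leq1$. The ideal need not be homogeneous or radical, and its zero set may be singular or tangent to the boundary. For $d\geq3$ the answer is no. In fact \emph{every} nonzero ideal with $\dim Z(I)\geq2$ fails on some domain with property (P), and for $I=\langle z_1\rangle$ the domain can be taken complete circular (Theorem \ref{thm:fail}). Corollary \ref{cor:main} combines the two statements. All our results concern compactness. We make no claim about Schatten classes, in terms of which Douglas's conjecture and \cite[Problem B]{Arv07} are phrased.

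The positive result rests on a division with norm control, obtained from a closed range as in \cite[Lemma 2.1]{BS18} (see also \cite{Sha11}), and on rational approximation in the plane. The negative result adapts three known devices: Roth's Swiss cheese (see \cite{Gam69}), Sibony's method of building smooth domains from rapidly convergent series of plurisubharmonic functions \cite{Sib80,Sib87}, and the choice of degrees at which all earlier fluxes are integers, as in Christ and Fu \cite{CF05}. The new step is Lemma \ref{lem:main}. It concentrates the norm along an auxiliary curve close to the zero set, on which the ideal restricts to a principal ideal of our choosing.

\section{Essential normality for ideals with one dimensional zero set}

In this section $\Omega\subset\C^d$ is smoothly bounded and pseudoconvex, the module $H=A^2(\Omega)$ is essentially normal, and $I=\langle f_1,\ldots,f_k\rangle$ satisfies $\dim Z(I)\leq1$. Put $E=Z(I)\cap\partial\Omega$. Call a linear form $\ell$ \emph{generic} if it is nonconstant on each irreducible curve in $Z(I)$. The other forms lie in finitely many proper subspaces, so the generic forms span the dual of $\C^d$.

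\begin{lemma}\label{lem:fredholm}
If $\ell$ is generic and $t\in\C\setminus\ell(E)$, then multiplication by $q=\ell-t$ is a Fredholm operator on $H/[I]$.
\end{lemma}

\begin{proof}
Let $F=\C[z]/I$, and let $F'$ and $F''$ be the kernel and the cokernel of $q$ on $F$. These modules are finitely generated and are supported on the finite set $Z(I)\cap\{q=0\}$, which misses $\partial\Omega$. So they are finite dimensional and \eqref{eq:tor} applies to them. Tensor the exact sequences
\[
0\to F'\to F\xrightarrow{\,q\,} qF\to0,\qquad 0\to qF\to F\to F''\to0
\]
with $H$ over $\C[z]$. The map $H\otimes F\to H\otimes qF$ is onto, and its kernel is the image of $H\otimes F'$. The map $H\otimes qF\to H\otimes F$ has cokernel $H\otimes F''$, and its kernel is the image of $\Tor_1(H,F'')$. Hence $q$ has finite dimensional kernel and cokernel on the algebraic quotient $H\otimes F=H/IH$.

In particular its cokernel on $H/[I]$ is finite dimensional. The kernel needs more care, since $IH$ may not be closed. Write
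\[
\{g\in H:qg\in IH\}=IH+V,\qquad\dim V<\infty .
\]
The bounded map $H^{k+1}\to H$ given by $(g_0,\ldots,g_k)\mapsto qg_0+\sum f_ig_i$ has range of finite codimension, and therefore closed range. By the open mapping theorem there is a constant $C$ such that each $u\in qH+IH$ can be divided as
\begin{equation}\label{eq:division}
u=qg_0+u',\qquad u'\in IH,\quad\|g_0\|\leq C\|u\| .
\end{equation}
Suppose that $qg\in[I]$, and choose $u_n\in IH$ with $u_n\to qg$. Applying \eqref{eq:division} to $qg-u_n$, we find $g_n\to0$ with $q(g-g_n)\in IH$. Thus $g-g_n\in IH+V$, and $g$ lies in the closed subspace $[I]+V$.
\end{proof}

For compact $K\subset\C$, let $R(K)$ be the closure in $C(K)$ of the rational functions with poles off $K$. If $\C\setminus K$ is connected, then every point of $\partial K$ is a peak point for the uniform closure of the polynomials on $K$, by the Walsh--Lebesgue theorem. Bishop's peak point criterion then gives
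\begin{equation}\label{eq:walsh}
R(Y)=C(Y)\quad\text{for every compact }Y\subset\partial K .
\end{equation}
Both results are in \cite[Chapter II]{Gam69}.

\begin{lemma}\label{lem:rational}
If $E$ contains no nonconstant analytic disc and $\ell$ is generic, then $R(\ell(E))=C(\ell(E))$.
\end{lemma}

\begin{proof}
Near all but finitely many points $p\in E$, the set $Z(I)$ is parametrized by a holomorphic map $\xi$ with $\ell(\xi(t))=t$. Fix such a point. Let $\nu$ be the inner unit normal at $p$, and write $\delta(z)=\dist(z,\C^d\setminus\Omega)$. There are a neighborhood $U$ of $p$ and $\tau_0>0$ such that
\begin{equation}\label{eq:push}
\delta(z+\tau\nu)\geq\tau/2\qquad(z\in\ol\Omega\cap U,\ 0<\tau\leq\tau_0).
\end{equation}
Choose a closed disc $D$ centered at $\ell(p)$, so small that $\xi$ is holomorphic near $D$, that $\xi(D)\subset U$, and that $\xi(D)+\tau_0\nu\subset\Omega$. Put
\[
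K=\{t\in D:\xi(t)\in\ol\Omega\},\qquad Y_p=\{t\in D:\xi(t)\in\partial\Omega\}.
\]

First we show that $\C\setminus K$ is connected. A bounded component $G$ would satisfy $G\subset D$ and $\partial G\subset K$. Consider the set of $\tau\in(0,\tau_0]$ for which $\xi(\ol G)+\tau\nu\subset\Omega$. It is relatively open and contains $\tau_0$. For such $\tau$ we have $\delta\geq\tau/2$ on $\xi(\ol G)+\tau\nu$, by \eqref{eq:push} and the maximum principle for the plurisubharmonic function $-\log\delta$. So the set is also relatively closed, and equals $(0,\tau_0]$. Letting $\tau\to0$ gives $G\subset K$, a contradiction.

Next we show that $Y_p\subset\partial K$. Otherwise $K$ contains a disc $D'$ centered at some $t_0\in Y_p$. The functions
\[
u_\tau(t)=\log\tau-\log\delta(\xi(t)+\tau\nu)
\]
are subharmonic on $D'$, are at most $\log2$, and satisfy $u_\tau(t_0)\geq0$. As $\tau\to0$ they tend to $-\infty$ on the open set $\{t\in D':\xi(t)\in\Omega\}$. By the sub-mean value inequality and Fatou's lemma, this set is empty. Thus $\xi(D')\subset E$, contrary to the hypothesis.

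By \eqref{eq:walsh}, $R(Y_p)=C(Y_p)$. The set $\ell(E)$ is the union of a finite set and countably many of the sets $Y_p$, so Lemma \ref{lem:union} in the appendix finishes the proof.
\end{proof}

\begin{theorem}\label{thm:curves}
Let $\Omega\subset\C^d$ be a smoothly bounded pseudoconvex domain such that $A^2(\Omega)$ is essentially normal. Let $I$ be an ideal with $\dim Z(I)\leq1$, and assume that $Z(I)\cap\partial\Omega$ contains no nonconstant analytic disc. Then $[I]$ and $A^2(\Omega)/[I]$ are essentially normal.
\end{theorem}

\begin{proof}
Let $\pi$ be a unital $*$-representation of $B(H)$ whose kernel is the ideal of compact operators. Let $e$ be the image under $\pi$ of the projection onto $H\ominus[I]$. We may assume that $e\neq0$. For generic $\ell$ the operator $n=\pi(\ell(S))$ is normal, and the range of $e$ is invariant under $n^*$. By Lemma \ref{lem:fredholm}, the spectrum of the subnormal operator $n^*|_{\operatorname{ran}e}$ lies in $K=\{\bar t:t\in\ell(E)\}$. By Lemma \ref{lem:rational}, $R(K)=C(K)$.

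A subnormal operator with spectrum in such a set is normal \cite{Con91}. Indeed, its space is invariant under all rational functions of its minimal normal extension with poles off $K$, and hence under the adjoint of that extension. It follows that the range of $e$ reduces $n$. Since the generic forms span the dual of $\C^d$, the projection $e$ commutes with every $\pi(S_j)$. This is condition (c) of Section \ref{sec:EN}.
\end{proof}

\begin{corollary}\label{cor:two}
Let $\Omega\subset\C^2$ be a smoothly bounded pseudoconvex domain such that $A^2(\Omega)$ is essentially normal. Then $[I]$ is essentially normal for every ideal $I$ of $\C[z_1,z_2]$.
\end{corollary}

\begin{proof}
On a smoothly bounded pseudoconvex domain in $\C^2$, a symbol $b\in C^\infty(\ol\Omega)$ with $H_b$ compact is holomorphic along every analytic disc in the boundary \cite{CS09}. Taking $b=\bar z_1$ and $b=\bar z_2$, we see that all such discs are constant. Every nonzero ideal has $\dim Z(I)\leq1$, so Theorem \ref{thm:curves} applies.
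\end{proof}

\section{Failure of essential normality for larger zero sets}

Fix integers $d\geq3$ and $\mu\geq1$, and put $s=d-2$. The integer $\mu$ will be the order of vanishing of the ideal along a surface. A reader interested only in the ideal $\langle z_1\rangle$ in $\C^3$ may take $s=\mu=1$.

We write points of $\C^{d-1}$ as $w=(y,x)$ with $y\in\C^s$ and $x\in\C$, and we let $\B_r=\{|w|<r\}$. All integrals are with respect to Lebesgue measure. The function
\[
\varrho(y)=|y|^{\mu-1}\max_k|y_k-y_1|
\]
will measure an error term; it vanishes identically when $s=1$.

Fix a smooth convex function $\theta$ on $\mathbb R$ with $t^+\leq\theta(t)\leq t^++1$, and with $\theta(t)=t^+$ for $|t|\geq1$. Then $L(\zeta)=\theta(\log|\zeta|^2)$ is smooth and subharmonic on $\C$, and
\begin{equation}\label{eq:L}
\log^+|\zeta|^2\leq L(\zeta)\leq\log^+|\zeta|^2+1 .
\end{equation}
Equality holds on the left if $|\zeta|\leq1/2$ or $|\zeta|\geq2$.

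\begin{definition}
A \emph{cheese} is a set $X=\ol{D(0,r_0)}\setminus\bigcup_{i=1}^nD(c_i,r_i)$ in $\C$, where the $D(c_i,r_i)$ are finitely many open discs, $0<r_0\leq1$, and
\begin{equation}\label{eq:cheese}
1-r_0+2\sum_{i=1}^nr_i<\frac12 .
\end{equation}
It is \emph{regular} if the closures of the holes $D(c_i,r_i)$ are pairwise disjoint and lie in $D(0,r_0)$.
\end{definition}

Every cheese contains a regular one. If the closures of two holes meet, replace them by one disc that contains both and whose radius is the sum of their radii. If the closure of a hole of radius $r_i$ is not in $D(0,r_0)$, delete that hole and decrease $r_0$ by $2r_i$. Each operation lowers the number of holes and preserves the left side of \eqref{eq:cheese}.

Given a regular cheese $X$ and a positive integer $K$, put $c_0=0$ and define functions of $x$ by
\begin{gather*}
b_0=\Big(\frac{x}{r_0}\Big)^K,\qquad b_i=\Big(\frac{r_i}{x-c_i}\Big)^K\ \ (1\leq i\leq n),\qquad a=\sum_{i=0}^nr_i^{-1/(2\mu)}b_i,\\
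\omega=e^{-2\mu L(b_0)}\prod_{i=1}^n|b_i|^{-4\mu}e^{-2\mu L(1/b_i)},\qquad\sigma=|a|^{2\mu}\omega .
\end{gather*}
For large $K$ the weight $\sigma$ behaves like a multiple of arc length on $\partial X$. This keeps $\bar x$ away from the holomorphic functions, however many holes there are.

\begin{lemma}\label{lem:plane}
Let $X$ be a regular cheese and let $\alpha=(3e)^{-2\mu}/64$. For all large $K$, the weight $\sigma$ is integrable and
\[
\int_X|\bar x-f|^2\sigma\geq\alpha\int_\C\sigma
\]
for every $f$ holomorphic near $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:cheese} we have $\sum_{i=0}^nr_i<5/4$, and the area of $X$ exceeds $3\pi/16>1/2$. By \eqref{eq:L}, the factor of $\omega$ with index $i\geq0$ is at most $\min(1,|b_i|^{-4\mu})$. It is at least $e^{-2\mu}$ where $|b_i|\leq1$, and it equals $1$ where $|b_i|\leq1/2$.

It follows that $\sigma\leq(\sum_iu_i)^{2\mu}$, where $u_i=r_i^{-1/(2\mu)}\min(|b_i|,|b_i|^{-1})$. Polar coordinates give
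\[
\int_\C u_i^{2\mu}=\frac{2\pi r_i\,\mu K}{\mu^2K^2-1}.
\]
Fix pairwise disjoint neighborhoods $U_i$ of the circles $|x-c_i|=r_i$. The norm of $u_i$ in $L^{2\mu}(\C\setminus U_i)$ decays exponentially in $K$. Hence $\limsup_K K\int\sigma\leq2\pi\sum_ir_i<8$, and for large $K$,
\begin{equation}\label{eq:mass}
\int_\C\sigma\leq8/K .
\end{equation}

For large $K$ the collars $C_i=\{e^{-1}<|b_i|<1\}$ lie in $X$ and have disjoint closures. Moreover $\sup_{C_i}|b_k|\to0$ as $K\to\infty$ for $k\neq i$. So for large $K$ we have $|a|\geq r_i^{-1/(2\mu)}/3$ and $\omega\geq e^{-2\mu}$ on $C_i$, and thus $\sigma\geq(3e)^{-2\mu}/r_i$ there.

Let $\chi$ be the Lipschitz function which is $0$ off the interior of $X$, is $-\log|b_i|$ on $C_i$, and is $1$ elsewhere. For large $K$ we have $\int\chi\geq1/2$. On $C_i$ we have $|\db\chi|=K/(2|x-c_i|)$, so $\int_{C_i}|\db\chi|^2=\pi K/2$ and
\[
\sum_{i=0}^n\int_{C_i}\frac{|\db\chi|^2}{\sigma}\leq(3e)^{2\mu}\,\frac{\pi K}{2}\sum_{i=0}^nr_i\leq2K(3e)^{2\mu}.
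\]
Integration by parts gives $\int\chi=-\int(\bar x-f)\,\db\chi$. By the Cauchy--Schwarz inequality,
\[
\frac14\leq2K(3e)^{2\mu}\int_X|\bar x-f|^2\sigma .
\]
Together with \eqref{eq:mass}, this proves the lemma.
\end{proof}

The domain will be assembled from pieces of the following kind.

\begin{definition}
An open set $W\subset\C^{d-1}$ is \emph{admissible} if it contains $\{0\}\times X$ for some cheese $X$. A \emph{block} is a pair $(v,Q)$, where $v\geq0$ is a smooth plurisubharmonic function on $\C^{d-1}$ and $Q$ is a polynomial with $\log|Q|^2\leq v$. Its \emph{flat set} is the interior of $\{v=\log|Q|^2\}$. The block is \emph{compatible} with $W$ if the intersection of $W$ with the flat set is admissible.
\end{definition}

We need two families of blocks. The first destroys the essential normality of the submodule.

\begin{lemma}\label{lem:main}
There is a constant $c>0$, depending only on $d$ and $\mu$, with the following property. For every admissible $W$ and every $\epsilon>0$, there are a block $(v,Q)$ compatible with $W$ and a polynomial $h$ such that the integral $J=\int_{\C^{d-1}}|y_1^\mu h|^2e^{-v}$ is finite and positive,
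\begin{equation}\label{eq:error}
\int_{\C^{d-1}}\varrho(y)^2|h|^2e^{-v}\leq\epsilon J,
\end{equation}
and
\begin{equation}\label{eq:far}
\int_W|\bar x\,y_1^\mu h-F|^2e^{-v}\geq cJ
\end{equation}
for every holomorphic $F$ on $W$ that vanishes to order at least $\mu$ on $W\cap\{y=0\}$.
\end{lemma}

\begin{proof}
Choose a regular cheese $X$ with $\{0\}\times X\subset W$. We will choose three large parameters $K$, $\Lambda$ and $R$, in this order. Let $B=\prod_{i=1}^n1/b_i$. Then $B$ and $aB$ are nonzero polynomials in $x$, and $B$ has no zeros on $X$. Define the polynomials
\[
t_k=B(x)\big(Ry_k-\Lambda a(x)\big)\quad(1\leq k\leq s),\qquad h=B(x)^{2\mu+s},
\]
and put
\[
v=(\mu+2)\sum_{k=1}^sL(t_k)+2\mu L(b_0)+2\mu\sum_{i=1}^nL(1/b_i),\qquad Q=B^{2\mu}\prod_{k=1}^st_k^{\mu+2}.
\]
By \eqref{eq:L}, $(v,Q)$ is a block. Its flat set contains every point at which all $|t_k|>2$ and all $|b_i|<1/2$.

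Choose $K$ so large that Lemma \ref{lem:plane} holds, and that \eqref{eq:cheese} persists when $r_0$ is multiplied by $3^{-1/K}$ and the other $r_i$ by $3^{1/K}$. On the resulting cheese all $|b_i|\leq1/3$. Remove from it discs about the zeros of $aB$, small enough that a cheese $X'\subset X$ remains. On $\{y=0\}$ we have $|t_k|=\Lambda|aB|$. So for all large $\Lambda$, and any $R$, the flat set contains $\{0\}\times X'$. This proves compatibility.

For $B(x)\neq0$ we use $t=(t_1,\ldots,t_s)$ as a variable in place of $y$. With $\mathbf1=(1,\ldots,1)$,
\[
y=\frac{\Lambda}{R}\,Y(t,x),\qquad Y(t,x)=a(x)\mathbf1+\frac{t}{\Lambda B(x)} .
\]
The real Jacobian of $t\mapsto y$ is $|RB|^{-2s}$. Hence the measure with density $|h|^2e^{-v}$ becomes the measure with density
\[
R^{-2s}\gamma(t)\,\omega(x),\qquad\gamma(t)=\exp\Big(-(\mu+2)\sum_kL(t_k)\Big).
\]
Put $C_0=(\Lambda/R)^{2\mu}R^{-2s}$. Then
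\[
J=C_0\iint|Y_1|^{2\mu}\gamma\omega,\qquad\int\varrho(y)^2|h|^2e^{-v}=C_0\iint\varrho(Y)^2\gamma\omega ,
\]
and the double integrals do not depend on $R$. The functions $(1+|t|^{2\mu})\gamma$ and $|a|^{2\mu}\omega$ are integrable. So is $|B|^{-2\mu}\omega$, which is at most $\min(1,|b_0|^{-4\mu})$. By dominated convergence, the two double integrals tend to $\int\gamma\int\sigma$ and to $0$, respectively, as $\Lambda\to\infty$. Fix $\Lambda$ so large that \eqref{eq:error} holds and
\begin{equation}\label{eq:J}
0<J\leq2C_0\int\gamma\int\sigma .
\end{equation}

Let $T=\{t:|t_k|\leq1/2\text{ for all }k\}$, so that $\gamma=1$ on $T$. Choose $R$ so large that $(\frac\Lambda RY(t,x),x)\in W$ for all $(t,x)\in T\times X$. Given $F$ as in the statement, the function
\[
\widetilde F(t,x)=\Big(\frac R\Lambda\Big)^{\mu}\,\frac{F\big(\frac\Lambda RY(t,x),x\big)}{h(x)}
\]
is holomorphic near $T\times X$. The hypothesis on $F$ implies that $\tau^{-\mu}F(\tau\mathbf1,x)$ extends holomorphically across $\tau=0$. Therefore $\widetilde F(0,x)=a(x)^\mu f(x)$ with $f$ holomorphic near $X$.

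For fixed $x$ the function $\bar xY_1^\mu-\widetilde F$ is holomorphic in $t$. The sub-mean value inequality on $T$ and Lemma \ref{lem:plane} give
\begin{align*}
\int_W|\bar x\,y_1^\mu h-F|^2e^{-v}&\geq C_0\int_X\int_T|\bar xY_1^\mu-\widetilde F|^2\,\omega\\
&\geq C_0\operatorname{vol}(T)\int_X|\bar x-f|^2\sigma\\
&\geq\alpha\,C_0\operatorname{vol}(T)\int_\C\sigma .
\end{align*}
By \eqref{eq:J}, we obtain \eqref{eq:far} with $c=\alpha\operatorname{vol}(T)/(2\int\gamma)$.
\end{proof}

The second family of blocks supplies property (P).

\begin{lemma}\label{lem:P}
For every admissible $W$ and every $\kappa>0$, there are a block $(v,Q)$ compatible with $W$ and a smooth real function $\lambda$ on $\C^{d-1}$ such that
\[
|\lambda|\leq1\quad\text{and}\quad\ddb(v+\lambda)\geq\kappa\,\ddb|w|^2\qquad\text{on }\B_7 .
\]
\end{lemma}

\begin{proof}
For small $\delta>0$, let $\Gamma$ consist of the points of $\delta(\frac12+\mathbb Z+i\mathbb Z)$ of modulus at most $8$. With $k$ running over $1,\ldots,d-1$ and $\zeta$ over $\Gamma$, put
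\[
v=\sum_{k,\zeta}L\Big(\frac{w_k-\zeta}{\delta^3}\Big),\quad Q=\prod_{k,\zeta}\frac{w_k-\zeta}{\delta^3},\quad u=\sum_{k,\zeta}\log\frac{|w_k-\zeta|^2+\delta^2}{\delta^6}.
\]
Then $(v,Q)$ is a block, and its flat set contains the points with $|w_k-\zeta|>2\delta^3$ for all $k$ and $\zeta$. Since $|\zeta|\geq\delta/2$ on $\Gamma$, it contains $(0,x)$ unless $x$ lies in one of the discs $D(\zeta,3\delta^3)$. The radii of these discs sum to $O(\delta)$, so the block is compatible with $W$ when $\delta$ is small.

Let $w\in\B_7$. A term of $u-v$ with $|w_k-\zeta|\geq\delta$ lies between $0$ and $\delta^2/|w_k-\zeta|^2$, and these terms sum to $O(\log(1/\delta))$. There are $O(1)$ other terms, each of size $O(\log(1/\delta))$. Thus $|u-v|\leq A$ on $\B_7$, where $1\leq A=O(\log(1/\delta))$.

Each $w_k$ is within $\delta$ of a point of $\Gamma$, and therefore $\ddb u\geq(4\delta^2)^{-1}\ddb|w|^2$ on $\B_7$. Take $\lambda=(u-v)/A$. Then $v+\lambda=(1-1/A)v+u/A$ has complex Hessian at least $(4A\delta^2)^{-1}$, which tends to infinity as $\delta\to0$.
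\end{proof}

For $z\in\C^d$ write $z'=(z_1,\ldots,z_s)$. For a domain $\Omega$, let $M_\mu$ be the submodule of all functions in $A^2(\Omega)$ that vanish to order at least $\mu$ on $\{z'=0\}$.

\begin{proposition}\label{prop:domain}
There are a smoothly bounded, pseudoconvex, complete circular domain $\Omega\subset\C^d$ with property (P), a function $b\in C(\ol\Omega)$, and homogeneous polynomials $G_j$ of strictly increasing degrees such that, in $L^2(\Omega)$,
\[
\|z_1^\mu G_j\|=1,\qquad\|\varrho(z')G_j\|\to0,\qquad\liminf_j\,\dist(bz_1^\mu G_j,M_\mu)>0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the domain.} Let
\[
\varphi_0(w)=\theta\Big(\log\frac{1+|w|^2}{10}\Big).
\]
This function is smooth, plurisubharmonic and nonnegative. It vanishes on $\B_{3/2}$, and near $\{|w|\geq6\}$ it equals $\log\frac{1+|w|^2}{10}>1$. Fix $\eta\in C_c^\infty(\B_7)$ with $0\leq\eta\leq1$ and $\eta=1$ near $\ol\B_6$. Fix $\epsilon_0\in(0,1)$ such that $\varphi_0+\eta\psi$ is strictly plurisubharmonic on $\{|w|\geq6\}$ whenever $\|\psi\|_{C^2(\ol\B_7)}\leq\epsilon_0$.

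Start with $W_0=\B_{3/2}$ and $N_0=1$, and suppose that an admissible set $W_{j-1}$ and an integer $N_{j-1}$ have been chosen. If $j$ is odd, apply Lemma \ref{lem:P} to $W_{j-1}$ with $\kappa=j$ to get $v_j$, $Q_j$ and $\lambda_j$. If $j$ is even, apply Lemma \ref{lem:main} to $W_{j-1}$ with $\epsilon=1/j$ to get $v_j$, $Q_j$, $h_j$ and $J_j$. Let $W_j$ be the intersection of $W_{j-1}$ with the flat set of $(v_j,Q_j)$.

Now choose a multiple $N_j>N_{j-1}$ of $N_{j-1}$ so large that
\begin{gather}
\|v_j\|_{C^{j+1}(\ol\B_7)}\leq2^{-j}\epsilon_0N_j/N_{j-1},\label{eq:N1}\\
\log|Q_j|^2\leq2^{-j-1}N_j\varphi_0\quad\text{on }\{|w|\geq6\},\label{eq:N2}
\end{gather}
and, if $j$ is even,
\begin{equation}\label{eq:N3}
\mu+\deg h_j\leq\frac{N_j}2-d,\qquad\int_{|w|\geq6}|y|^{2\mu}|h_j|^2e^{-N_j\varphi_0/2}\leq\frac{J_j}{j}.
\end{equation}
Define
\[
\varphi=\varphi_0+\eta\sum_{j=1}^\infty\frac{v_j}{N_j}.
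\]
By \eqref{eq:N1}, $\varphi$ is smooth and plurisubharmonic, and it is strictly plurisubharmonic on $\{|w|\geq6\}$. The function
\[
\Phi(z)=\varphi(z_1/z_d,\ldots,z_{d-1}/z_d)+\log|z_d|^2
\]
equals $\log(|z|^2/10)$ near the nonzero points of $\{z_d=0\}$. So it extends to a smooth plurisubharmonic function on $\C^d\setminus\{0\}$, with $\Phi(\zeta z)=\Phi(z)+\log|\zeta|^2$. In particular $\sum z_k\,\partial\Phi/\partial z_k=1$. Hence $\Omega=\{\Phi<0\}\cup\{0\}$ is a smoothly bounded, pseudoconvex, complete circular domain.

\emph{Step 2: property (P).} Regard $\C^{d-1}$ as the chart $\{z_d\neq0\}$ of $\mathbb P^{d-1}$. Let $\Theta=\ddb\log(1+|w|^2)$ be the Fubini--Study form, and let $p:\C^d\setminus\{0\}\to\mathbb P^{d-1}$ be the projection. The form $\ddb\varphi$ extends smoothly to $\mathbb P^{d-1}$ and is positive on the compact set $\mathbb P^{d-1}\setminus\B_6$. Fix an odd $j$. For a large constant $A$ we have
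\[
A\,\ddb\varphi+\ddb(\eta\lambda_j)\geq j\,\Theta\qquad\text{on }\mathbb P^{d-1}.
\]
Off $\B_6$ this follows from positivity. On $\B_6$ it follows from Lemma \ref{lem:P}, because $A\varphi-v_j$ is plurisubharmonic there when $A\geq N_j$, and $\Theta\leq\ddb|w|^2$.

On $\partial\Omega$, the function $(\eta\lambda_j)\circ p+A\Phi+j\Phi^2$ has modulus at most $1$, and its complex Hessian is at least
\[
j\,\big(p^*\Theta+2i\,\partial\Phi\wedge\db\Phi\big).
\]
The form in parentheses does not depend on $j$. It is positive definite, since $p^*\Theta$ degenerates only in the radial direction, on which $\partial\Phi$ does not vanish. This proves property (P).

\emph{Step 3: estimates in the chart.} Let $j$ be even, and define the polynomials
\[
\Pi_j=\prod_{i<j}Q_i^{N_j/N_i},\qquad g_j=h_j\Pi_j .
\]
By \eqref{eq:N1} we have $0\leq N_j\sum_{i>j}v_i/N_i\leq1$ on $\B_7$. The definition of a block and \eqref{eq:N2} therefore give
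\begin{align*}
|\Pi_j|^2e^{-N_j\varphi}&\geq e^{-1}e^{-v_j}&&\text{on }W_{j-1},\\
|\Pi_j|^2e^{-N_j\varphi}&\leq e^{-v_j}&&\text{on }\B_6,\\
|\Pi_j|^2e^{-N_j\varphi}&\leq e^{-N_j\varphi_0/2}&&\text{on }\{|w|\geq6\}.
\end{align*}
Combine the two upper bounds with \eqref{eq:error}, \eqref{eq:N3} and $\varrho(y)\leq2|y|^\mu$. This yields
\begin{equation}\label{eq:upper}
\int|y_1^\mu g_j|^2e^{-N_j\varphi}\leq2J_j,\qquad\int\varrho(y)^2|g_j|^2e^{-N_j\varphi}\leq\frac{5J_j}{j}.
\end{equation}
Let $F$ be a polynomial that vanishes to order at least $\mu$ on $\{y=0\}$. By the lower bound, $\Pi_j$ has no zeros on $W_{j-1}$. Applying \eqref{eq:far} to $F/\Pi_j$, we get
\begin{equation}\label{eq:lower}
\int_{\B_{3/2}}|\bar x\,y_1^\mu g_j-F|^2e^{-N_j\varphi}\geq\frac{c}{e}\,J_j .
\end{equation}
The case $F=0$ shows that the first integral in \eqref{eq:upper} is at least $4cJ_j/(9e)$.

\emph{Step 4: estimates on $\Omega$.} Suppose that $u$ is measurable and that $|u(\zeta z)|=|\zeta|^{N-d}|u(z)|$, where $N\geq d$. The substitution $z=(\zeta w,\zeta)$ gives
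\begin{equation}\label{eq:polar}
\|u\|^2=\frac\pi N\int_{\C^{d-1}}|u(w,1)|^2e^{-N\varphi},\qquad\|(1-e^\Phi)u\|^2=\frac{2\,\|u\|^2}{(N+1)(N+2)}.
\end{equation}
By \eqref{eq:N2} we have $\deg\Pi_j\leq N_j/2$, so $\deg g_j\leq N_j-d-\mu$ by \eqref{eq:N3}. For even $j$ let $G_j$ be the homogenization of $g_j$ of degree $N_j-d-\mu$, scaled so that $\|z_1^\mu G_j\|=1$. Step 3 and \eqref{eq:polar} give $\|\varrho(z')G_j\|\to0$.

Choose $\beta\in C_c(\C^{d-1})$ with $\beta=\bar x$ on $\B_{3/2}$, and put $u_j=(\beta\circ p)\,z_1^\mu G_j$. The rotations $z\mapsto e^{i\tau}z$ preserve $M_\mu$ and multiply $u_j$ by $e^{i(N_j-d)\tau}$. So the projection of $u_j$ onto $M_\mu$ is a homogeneous polynomial of degree $N_j-d$. By \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:polar},
\[
\dist(u_j,M_\mu)^2\geq\frac{c}{2e}.
\]
Finally, $b=(\beta\circ p)\,e^\Phi$, with $b(0)=0$, is continuous on $\ol\Omega$. The second identity in \eqref{eq:polar} shows that $\|u_j-bz_1^\mu G_j\|\to0$. Relabelling the even indices completes the proof.
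\end{proof}

\begin{theorem}\label{thm:fail}
Let $I$ be a nonzero ideal of $\C[z_1,\ldots,z_d]$ with $\dim Z(I)\geq2$. Then there is a smoothly bounded pseudoconvex domain $\Omega'\subset\C^d$ with property (P) such that neither $[I]$ nor $A^2(\Omega')/[I]$ is essentially normal. If $I=\langle z_1,\ldots,z_k\rangle$ with $1\leq k\leq d-2$, then $\Omega'$ can be taken complete circular.
\end{theorem}

\begin{proof}
The hypotheses force $d\geq3$. The set $Z(I)$ contains a two dimensional complex manifold. So there is a biholomorphism $\Psi$, from a polydisc about $0$ onto an open subset of $\C^d$, which maps $\{z'=0\}$ into $Z(I)$. Let $\mu\geq1$ be the largest integer such that $f\circ\Psi$ vanishes to order at least $\mu$ on $\{z'=0\}$ for all $f\in I$. It exists because $I\neq0$.

Choose $f\in I$ for which the part of $f\circ\Psi$ of degree $\mu$ in $z'$ is not identically zero. After moving the origin along $\{z'=0\}$ and making a linear change in $z'$, we may assume that the holomorphic function
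\[
g(z)=z_1^{-\mu}\,(f\circ\Psi)(z_1,\ldots,z_1,z_{d-1},z_d)
\]
satisfies $g(0)\neq0$. Take $\Omega$, $b$ and $G_j$ from Proposition \ref{prop:domain} for this $\mu$. Replacing $\Psi(z)$ by $\Psi(\epsilon z)$ for small $\epsilon$, we may assume that $\Psi$ is defined, and that $g$ has no zeros, on a polydisc about $0$ with equal radii that contains $\ol\Omega$.

Put $\tilde f=(f\circ\Psi)/g$. The function $\tilde f-z_1^\mu$ vanishes where $z_1=\cdots=z_s$, and its gradient in $z'$ is $O(|z'|^{\mu-1})$. Integrating from $(z_1,\ldots,z_1,z_{d-1},z_d)$ to $z$, we obtain
\begin{equation}\label{eq:taylor}
|\tilde f-z_1^\mu|\leq C\varrho(z')\qquad\text{on }\Omega .
\end{equation}

The domain $\Omega'=\Psi(\Omega)$ is smoothly bounded and pseudoconvex, and has property (P). The map $u\mapsto(u\circ\Psi)\det\Psi'$ is a unitary operator from $L^2(\Omega')$ onto $L^2(\Omega)$. It carries $A^2(\Omega')$ onto $A^2(\Omega)$, and it intertwines the multiplications by continuous functions on the two closed domains. It carries $[I]$ onto a submodule $M\subset M_\mu$ that contains all the functions $\tilde fG_j$.

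Suppose that $[I]$ or its quotient is essentially normal. By condition (d) of Section \ref{sec:EN}, the operator $(1-P_M)\,b\,P_M$ is compact. The functions $z_1^\mu G_j$ are orthonormal, and $\|\tilde fG_j-z_1^\mu G_j\|\to0$ by \eqref{eq:taylor}. So $\tilde fG_j\to0$ weakly, and
\[
\dist(bz_1^\mu G_j,M_\mu)\leq\|(1-P_M)\,b\tilde fG_j\|+o(1)\longrightarrow0 .
\]
This contradicts Proposition \ref{prop:domain}.

For $I=\langle z_1,\ldots,z_k\rangle$ with $k\leq d-2$, we may take $\mu=1$, $f=z_1$ and $\Psi$ the identity. Then $\Omega'=\Omega$.
\end{proof}

A domain with property (P) satisfies the hypotheses of Theorem \ref{thm:curves} for every ideal with $\dim Z(I)\leq1$. The two theorems therefore give a classification.

\begin{corollary}\label{cor:main}
For a nonzero ideal $I$ of $\C[z_1,\ldots,z_d]$ the following are equivalent:
\begin{enumerate}
\item $[I]$ is essentially normal in $A^2(\Omega)$ for every smoothly bounded pseudoconvex domain $\Omega\subset\C^d$ with property (P);
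\item $\dim Z(I)\leq1$.
\end{enumerate}
\end{corollary}

\begin{remark}
In the circular example with $I=\langle z_1\rangle$, the zero set is a hyperplane. It meets $\partial\Omega$ transversally, because it contains the radial direction. So the failure is not caused by singularities of the variety or by tangency. It comes from the Levi form of the boundary, which degenerates to infinite order over the points common to all the sets $W_j$. The construction says nothing about domains of finite type.
\end{remark}

\section{Appendix}

The following fact, usually attributed to H. Alexander, was used in the proof of Lemma \ref{lem:rational}.

\begin{lemma}\label{lem:union}
Let $K\subset\C$ be a compact set which is a countable union of compact sets $K_n$ with $R(K_n)=C(K_n)$. Then $R(K)=C(K)$.
\end{lemma}

\begin{proof}
Suppose that a nonzero measure $m$ on $K$ annihilates $R(K)$. Its Cauchy transform $u=m*\frac1{\pi z}$ is locally integrable, satisfies $\db u=m$, and vanishes off $K$. Let $F\subset K$ be the support of $u$; it is not empty. By Baire's theorem there are an open disc $D$ that meets $F$ and an index $n$ with $F\cap D\subset K_n$.

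For $\chi\in C_c^\infty(D)$, the function $\chi u$ is supported in $K_n$. Hence $\db(\chi u)=\chi m+u\,\db\chi$ is a measure on $K_n$ that annihilates every function holomorphic near $K_n$. Since $R(K_n)=C(K_n)$, this measure is zero. So $\chi u$ is an entire function with compact support, and it vanishes. Thus $u=0$ on $D$, although $D$ meets $F$. This is a contradiction.
\end{proof}

\end{document}
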